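\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\IC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\wX}{\widetilde X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Covariant Levi-Civita connections on quantum groups]{Existence and non-existence of covariant Levi-Civita connections on quantum groups}
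\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the existence and uniqueness problem for bicovariant Levi-Civita connections, in the sense of Bhowmick and Mukhopadhyay, for all bi-invariant metrics on the standard calculi of $SL_q(N)$, $O_q(N)$ and $Sp_q(N)$. On $SL_q(N)$ every such metric has exactly one, and we determine when it is also the only left-covariant one. On $O_q(N)$ and $Sp_q(N)$ the problem is equivalent to two explicit linear equations. For generic $q$ some bi-invariant metrics have no Levi-Civita connection, although the metric-independent condition of Bhowmick and Mukhopadhyay holds. We also give a necessary and sufficient criterion over an arbitrary Hopf algebra.
\end{abstract}

\section{Introduction}

Woronowicz's bicovariant differential calculi (\cite{Wo}) provide quantum groups with differential forms and with a braiding $\sigma$ that replaces the flip of two-tensors. Metrics and connections therefore make sense, and one can ask whether the fundamental theorem of Riemannian geometry survives. The goal of this article is to answer this question for bi-invariant metrics on the standard calculi of the quantum matrix groups, with the definitions of Bhowmick and Mukhopadhyay (\cite{BM}).

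We need some notation. Let $(\E,d)$ be a bicovariant calculus over a Hopf algebra $\A$ whose space $V$ of left-invariant one-forms is finite dimensional. Put $S=\Ker(\sigma-1)\subseteq V\ot V$ and $F=\Ran(\sigma-1)$. When $\sigma$ is diagonalisable, let $P$ be the projection onto $S$ along $F$. A Levi-Civita connection is a left-covariant connection which is torsionless and compatible with the metric (Definition \ref{lc}). For a left-invariant metric $g$, the article \cite{BM} introduces, up to a factor $2$, the map
\[
\Phi_g:\Hom(V,S)\to\Hom(S,V),\qquad \Phi_g(L)=(1\ot g)(L\ot1)|_S .
\]
Its main result, \cite[Theorem 7.9]{BM}, assumes that $\A$ is cosemisimple, $\sigma$ is diagonalisable and
\begin{equation}\label{P23}
P_{23}:S\ot V\to V\ot S\quad\text{is an isomorphism.}
\end{equation}
It asserts that, for every bi-invariant $g$, the map $\Phi_g$ is then bijective and there is a unique bicovariant Levi-Civita connection. Mukhopadhyay (\cite{Mu}) verified \eqref{P23} for the four-dimensional calculi on $SU_q(2)$, with finitely many $q$ excepted. Aschieri and Weber (\cite[Introduction and Remark 5.11]{AW}) then pointed out that the proof in \cite{BM} tacitly assumes $g$ to be central, that is, a bimodule map. They proved the theorem for central metrics and their conformal multiples, with $SL_q(2)$ as an example. We decide what happens without centrality.

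Our first result is elementary. It removes cosemisimplicity and diagonalisability from \cite[Proposition 7.3, Theorem 7.8]{BM} and adds the converse.

\begin{thm}[Theorem \ref{general}]
Over any Hopf algebra, a left-invariant metric $g$ has exactly one Levi-Civita connection if and only if $\Phi_g$ is bijective. If $g$ is bi-invariant, this connection is bicovariant.
\end{thm}

Now let $q$ not be a root of unity, and consider a standard $N^2$-dimensional calculus. The parameters $p$, $Q=p-p^{-1}$ and $t$ of its $R$-matrix are recalled in Section \ref{standard}. For $SL_q(N)$ we have $p=q^{\pm1}$ and $t=p^N$, and up to scale the bi-invariant metrics depend on one parameter $\gamma\neq0$.

\begin{thm}[Theorem \ref{typeA}]\label{introA}
For every $N\geq2$, every bi-invariant metric on a standard calculus of $SL_q(N)$ has a unique bicovariant Levi-Civita connection. There is no other left-covariant one if and only if
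\begin{equation}\label{condA}
(t^2+t^{-2}-Q^2)\gamma+Q^2(1+t^{-2})\neq0\quad\text{and, when }N\geq3,\quad(1+t^2)\gamma+Q^2\neq0 .
\end{equation}
\end{thm}

For $O_q(N)$ and $Sp_q(N)$ a bi-invariant metric has three non-zero parameters $g_0,g_+,g_-$.

\begin{thm}[Theorems \ref{system} and \ref{failure}]\label{introB}
On a standard calculus of $O_q(N)$, $N\geq3$, or $Sp_q(N)$, $N\geq4$, the bicovariant Levi-Civita connections correspond bijectively to the solutions of the two linear equations \eqref{sys}. For fixed $N$ and all but finitely many $q$ the following hold.
\begin{itemize}
\item[(i)] For exactly two values of $g_-/g_+$ (one value for $Sp_q(4)$) there is no Levi-Civita connection. For all other values there is a unique bicovariant one.
\item[(ii)] All the hypotheses of \cite[Theorem 7.9]{BM}, including \eqref{P23}, are satisfied.
\end{itemize}
\end{thm}

So the gap found in \cite{AW} cannot be closed: \cite[Theorem 7.9]{BM} is false as stated. Its assertion about $\Phi_g$ already fails on $SL_q(2)$, by Theorem \ref{introA}. On the other hand, the conclusion about bicovariant connections which \cite{Mu} drew from it is true, and it extends to all $N$.

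Let us compare this with other work. Heckenberger and Schm\"udgen (\cite{HS1}) classified the bi-invariant metrics on the same calculi and found a unique Levi-Civita connection. They use a different compatibility condition and, in general, different two-forms, so their theorems neither imply nor contradict ours. The strategy of correcting one torsionless connection by means of $\Phi_g$ is taken from \cite{BM}. A two-projection problem like \eqref{P23} also underlies the Hermitian theory of Mesland and Rennie (\cite{MR}). For bimodule connections, which we do not consider, see \cite{BeM}.

The article is arranged as follows. Section \ref{crit} proves the general criterion. Section \ref{standard} describes the standard calculi by tangles and verifies \eqref{P23}. Sections \ref{secA} and \ref{secB} prove Theorems \ref{introA} and \ref{introB}. Section \ref{higher} treats generic metrics on all irreducible calculi of $SL_q(2)$.

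We work over $\IC$. Identity maps are written $1$, and $\Hom^\A$ denotes maps of right comodules.

\section{Levi-Civita connections on a bicovariant differential calculus}\label{crit}

In this section $\A$ is an arbitrary Hopf algebra. We recall from \cite{Wo} and \cite[Sections 2, 4 and 5]{BM} how covariant objects are described on $V$.

The space $V$ is a right $\A$-comodule, $\E\cong V\ot\A$, and $\sigma$ is a comodule automorphism of $V\ot V$. The left-invariant two-forms are $(V\ot V)/S$. We write $\wedge$ for the quotient map, and $d:V\to(V\ot V)/S$ is a comodule map. Every linear map $\nabla:V\to V\ot V$ extends to a left-covariant connection by $\nabla(\omega a)=\nabla(\omega)a+\omega\ot da$, and all left-covariant connections arise in this way. A left-invariant (pseudo-Riemannian) metric is the right $\A$-linear extension of a non-degenerate form $g:V\ot V\to\IC$ with $g\sigma=g$. The connection is bicovariant, and the metric is bi-invariant, exactly when the corresponding linear map is a comodule map.

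\begin{defn}\label{lc}
A \emph{Levi-Civita connection} for $g$ is a left-covariant connection $\nabla$ such that
\begin{equation}\label{LC}
\wedge\nabla=-d\ \text{ on }V,\qquad(1\ot g)(\sigma\nabla\ot1)=0\ \text{ on }S .
\end{equation}
\end{defn}

For diagonalisable $\sigma$ this is the definition of \cite{BM}, by \cite[Definition 6.1, Corollary 6.8]{BM} and $S=\Ran P$.

\begin{thm}\label{general}
Let $g$ be a left-invariant metric.
\begin{itemize}
\item[(i)] There is exactly one Levi-Civita connection if and only if $\Phi_g$ is bijective.
\item[(ii)] In that case the connection is bicovariant if $g$ is bi-invariant.
\item[(iii)] Let $g$ be bi-invariant and $\A$ cosemisimple. If a Levi-Civita connection exists, then a bicovariant one exists. There is exactly one bicovariant Levi-Civita connection if and only if $\Phi_g:\Hom^\A(V,S)\to\Hom^\A(S,V)$ is bijective.
\end{itemize}
\end{thm}

\begin{proof}
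Define $T(\nabla)=\bigl(\wedge\nabla,(1\ot g)(\sigma\nabla\ot1)|_S\bigr)$, a linear map
\[
T:\Hom(V,V\ot V)\to\Hom(V,(V\ot V)/S)\oplus\Hom(S,V).
\]
Then \eqref{LC} reads $T(\nabla)=(-d,0)$. The source and target have equal dimension, and $\Ker T=\Ker\Phi_g$ because $\sigma=1$ on $S$. This proves (i).

Give $\Hom(X,Y)=Y\ot X^*$ the coaction for which evaluation $\Hom(X,Y)\ot X\to Y$ is a comodule map. Its invariants are $\Hom^\A(X,Y)$. If $g$ is bi-invariant, then $T$ is a comodule map, since it is built from evaluation, $\wedge$, $\sigma$ and $g$. The element $(-d,0)$ is invariant, and so is its preimage under an injective comodule map. This proves (ii).

If $\A$ is cosemisimple, the projection onto invariants commutes with $T$, so it sends solutions to invariant solutions. Moreover $\dim\Hom^\A(V,S)=\dim\Hom^\A(S,V)$, and the invariants of the source and target of $T$ have equal dimension. The argument for (i) now gives (iii).
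\end{proof}

\section{The standard calculi and their symmetrization map}\label{standard}

Here we fix the tangle notation, express $\Phi_g$ in it and prove \eqref{P23}.

\subsection{Preliminaries}
Let $q\in\IC^\times$ not be a root of unity. Let $\A$ be the coordinate Hopf algebra of $SL_q(N)$ ($N\geq2$), $O_q(N)$ ($N\geq3$) or $Sp_q(N)$ ($N\geq4$ even), and let $W$ be the fundamental comodule or its dual. We use the following known facts (\cite{KS,RT,HS1}). The algebra $\A$ is cosemisimple, and tensor products decompose as in the classical case. Framed tangles act as comodule maps, and they span the comodule maps between tensor products having equally many factors $W$ and $W^*$.

Write $s_i$ for the crossing of strands $i$ and $i+1$, and $R$ for the crossing on $W\ot W$. Let $\tr_k$ be the quantum partial trace, which closes the $k$-th strand, and let $\delta\neq0$ be the value of a loop. With $Q=p-p^{-1}$ we have $\tr_2R^{\pm1}=t^{\pm1}$ and the following relations.
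\begin{itemize}
\item For $SL_q(N)$: $R-R^{-1}=Q$ and $\delta=(t-t^{-1})/Q$, where $p=q$ and $t=p^N$.
\item For $O_q(N)$ and $Sp_q(N)$: $W^*=W$, and the cup-cap $e$ satisfies $R-R^{-1}=Q(1-e)$ and $Re=t^{-1}e$. Here $\delta=1+(t-t^{-1})/Q$ and $t=p^{n-1}$, where $(p,n)=(q,N)$ for $O_q(N)$ and $(p,n)=(-q^{-1},-N)$ for $Sp_q(N)$.
\end{itemize}
We allow all crossings to be replaced by their inverses, which replaces $q$ by $q^{-1}$ in these formulas.

The \emph{standard calculi} are those of \cite{Ju} and \cite[Section 1]{HS1}. With the conventions above, they have
\begin{equation}\label{sigma}
V=W\ot W^*,\qquad\sigma=s_2s_1s_3^{-1}s_2^{-1}.
\end{equation}
Let $\theta\in V$ be the cup and $\tau:V\to\IC$ the cap. After rescaling $d$ we have $da=\theta a-a\theta$, and hence $d\omega=\theta\wedge\omega+\omega\wedge\theta$. Therefore
\begin{equation}\label{nabla0}
\nabla_0(\omega)=-\theta\ot\omega-\omega\ot\theta
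\end{equation}
is bicovariant and torsionless.

\subsection{The matrix picture}
Put $\M_k=\End(W^{\ot k})=W^{\ot k}\ot(W^*)^{\ot k}$, with $\M_k\subseteq\M_{k+1}$ by $Z\mapsto Z\ot1$. The map $\iota=s_3^{-1}s_2^{-1}$ identifies $V\ot V$ with $\M_2$, where $s_1$ and $s_3$ are left and right multiplication by $R$. Thus $\sigma$ becomes $\Ad R$, which is diagonalisable. The space $S$ becomes the commutant of $R$, and $F$ becomes $[R,\M_2]$.

To identify $V^{\ot3}$ with $\M_3$, apply $1\ot\iota$ and move the second strand to the far right by inverse crossings. By naturality, $\sigma_{12}$ and $\sigma_{23}$ become $\Ad R_1$ and $\Ad R_2$, where $R_1=R\ot1$ and $R_2=1\ot R$. A map $1\ot K$, with $K\in\End^\A(V\ot V)$, acts on the four middle strands.

The algebra $\End^\A(W\ot W)$ is commutative. Hence all invariant elements of $V\ot V$ lie in $S$, and all invariant forms satisfy $g\sigma=g$. Let $\langle\,,\rangle$ be the form on $V$ given by two nested caps. The bi-invariant metrics are then the forms
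\[
g=\langle D\,\cdot\,,\cdot\rangle,\qquad D\in\End^\A(V)\ \text{invertible},
\]
in agreement with \cite[Section 2]{HS1}. Call two maps \emph{equivalent} if they differ by comodule isomorphisms of source and target.

\begin{lemma}\label{form}
The map $\Phi_g$ is equivalent to the map $S\ot V\to V^{\ot3}/(V\ot F)$ induced by $1\ot K$, where $K=s_2^2(D\ot1)$. If $W=W^*$ and $D=R$, it is equivalent to $P_{23}:S\ot V\to V\ot S$.
\end{lemma}

\begin{proof}
Send $\Gamma\in S\ot V$ to the map $L(\omega)=(1\ot1\ot\langle\,,\rangle)(\Gamma\ot\omega)$. For $Z\in S$, we obtain $\Phi_g(L)(Z)$ by pairing the last two legs of $(1\ot D\ot1)\Gamma$ with $Z$ through four nested caps. For this pairing the transpose of $s_i$ is $s_{4-i}$. So the transpose of $\sigma$ is $s_2^{-1}s_3s_1^{-1}s_2=s_2^{-2}\sigma^{-1}s_2^2$, and the annihilator of $S$ is $s_2^{-2}F$. This gives the first assertion.

We have $F=s_2\Ran(s_1-s_3)$, and conjugation by $s_2s_1s_3s_2$ exchanges $s_1$ and $s_3$. Hence $s_2^2s_1s_3$ preserves $F$. If $D=R$, then $K=(s_2^2s_1s_3)s_3^{-1}$. Since $1\ot1\ot R^{-1}$ preserves $S\ot V$, the second assertion follows.
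\end{proof}

The second assertion is the known case of a central metric (\cite{BM,AW}).

\begin{prop}\label{proj}
Condition \eqref{P23} holds for $SL_q(N)$. For $O_q(N)$ and $Sp_q(N)$ it holds for all but finitely many $q$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the Hecke algebra or the Birman--Murakami--Wenzl algebra on three strands. Let $\pi_\nu$ be the spectral idempotents of $R_1$, and put $\Delta=R_1R_2R_1$. Then $P_{12}=\sum_\nu\pi_\nu(\cdot)\pi_\nu$ and $P_{23}=\Ad(\Delta)P_{12}\Ad(\Delta^{-1})$. It suffices to show that
\[
\Xi=P_{12}\Ad(\Delta^{-1})P_{12}+1-P_{12}\in\mathcal B\ot\mathcal B^{\rm op}
\]
is invertible. On the simple modules below, each $\pi_\nu$ has rank at most one and $\Delta^2$ is scalar. For two such modules, let $J,J'$ be the matrices of $\Delta$ in bases adapted to the $\pi_\nu$. We must check that $\det(J_{\nu\rho}J'_{\rho\nu})\neq0$, where $\nu,\rho$ run over the labels that occur in both modules. If one module is one-dimensional, this says that a diagonal entry of the other matrix is non-zero.

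The Hecke algebra has simple modules of dimensions $1,1,2$. On the last, $\Delta^2=1$, and $\Delta$ and $\Delta R_1^{-1}$ have traces $0$ and $-1$. So the diagonal entries of $J$ are $\mp(p+p^{-1})^{-1}$. The determinant for $J'=J$ is $-(p^2+p^{-2})/(p+p^{-1})^2\neq0$.

The Birman--Murakami--Wenzl algebra is free over its parameter ring and specialises at $p=1$ to the Brauer algebra with loop value $n$ (\cite{Mo}). The $\pi_\nu$ are regular at $p=1$, so it is enough to prove invertibility there. Now $\Delta$ is the transposition $(13)$, and the simple modules have dimensions $1,1,2,3$. The two-dimensional one is as above with $p=1$. The last has a basis $u_{12},u_{13},u_{23}$ permuted by $S_3$, with $e_1u_{12}=nu_{12}$ and $e_1u_{13}=e_1u_{23}=u_{12}$. In the adapted basis $u_{12}$, $u_{13}+u_{23}-\frac2nu_{12}$, $u_{13}-u_{23}$ we have
\[
J=\begin{pmatrix}1/n&(n+2)(n-1)/n^2&(1-n)/n\\1/2&(n-2)/2n&1/2\\-1/2&(n+2)/2n&1/2\end{pmatrix}.
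\]
Its diagonal entries are non-zero. The determinants for the pairs of dimensions $(2,2)$, $(2,3)$ and $(3,3)$ are $-\frac12$, $-\frac{n+1}{4n}$ and $\frac{n-2}{2n^2}$. None vanishes for $n\geq3$ or $n\leq-4$.
\end{proof}

\section{Levi-Civita connections on $SL_q(N)$}\label{secA}

In this case $V=\IC\theta\oplus\Ker\tau$ with $\Ker\tau$ simple. After scaling $g$ we may write $D=1+\beta\theta\tau$. The parameter of the introduction is the eigenvalue $\gamma=1+\beta\delta\neq0$ of $D$ on $\theta$.

\begin{thm}\label{typeA}
Every bi-invariant metric has a unique bicovariant Levi-Civita connection. The map $\Phi_g$ is bijective if and only if \eqref{condA} holds.
\end{thm}

We first write $\Phi_g$ in terms of partial traces, and then compute it along a filtration of $\M_3$.

\subsection{A formula for $\Phi_g$}
Put $a=R_1$, $b=R_2$, $\ba=a^{-1}$, $\bb=b^{-1}$ and
\[
\ep=t^{-2},\quad x=\delta/t,\quad y=\beta t,\qquad\text{so that}\qquad Qx=1-\ep,\quad\gamma=1+xy .
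\]
Note that $1+\ep\neq0$. The map $\Tr=t^{-1}\tr_3:\M_3\to\M_2$ is an $\M_2$-bimodule map. For $Z\in\M_2$ put $Z^\circ=t^{-1}\tr_2Z\in\M_1$. Isotopy and the Hecke relation give
\begin{equation}\label{traces}
\begin{gathered}
\Tr1=x,\quad\Tr b=1,\quad\Tr\bb=\ep,\qquad\Tr(bZ\bb)=\Tr(\bb Zb)=Z^\circ,\\
\Tr(bZb)=Z^\circ+QZ,\qquad\Tr(\bb Z\bb)=Z^\circ-Q\ep Z .
\end{gathered}
\end{equation}

On $\M_2$, the map $1\ot\theta\tau$ becomes $\tr_2$. So $\theta\tau\ot1=\sigma(1\ot\theta\tau)\sigma^{-1}$ becomes $Z\mapsto R\tr_2(R^{-1}ZR)R^{-1}$. By the skein relation, the double crossing of $W$ and $W^*$ is $1-Qt^{-1}\theta\tau$. So $\iota s_2^2\iota^{-1}=s_3^{-1}s_2^2s_3$ is the map $Z\mapsto Z-Qt^{-1}\tr_2(ZR)R^{-1}$. Composing these two formulas, we get
\[
(1\ot K)\Gamma=\Gamma-QA\bb+y\,\bb B\bb,\qquad A=A(\Gamma)=\Tr(\Gamma b),\quad B=B(\Gamma)=\Tr(\bb\Gamma b).
\]
Multiply by $b^2$. By Lemma \ref{form}, $\Phi_g$ is equivalent to the map
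\begin{equation}\label{Psi}
\Psi:\{\Gamma\in\M_3:a\Gamma=\Gamma a\}\to\M_3/[b,\M_3],\qquad\Psi(\Gamma)=\Gamma b^2-QAb+yB .
\end{equation}
Its source and target have the same dimension. In the target, powers of $b$ can be moved from one end of a word to the other.

To obtain elements of the source, note that $\Sigma(Y)=aY+Y\ba$ commutes with $a$ for every $Y$. If $Z\in\M_2$ commutes with $a$, then $A=Z$ and $B=Z^\circ$, so that
\begin{equation}\label{onS}
\Psi(Z)=Z+yZ^\circ .
\end{equation}
Let $H=\End^\A(W^{\ot3})$, the algebra generated by $a$ and $b$. The filtration is
\[
H\subseteq H\M_1H\subseteq H\M_2H\subseteq\M_3 .
\]

\subsection{Some preparatory results}

\begin{lemma}\label{level0}
$\Psi$ maps the commutant of $a$ in $H$ onto $H/[b,H]$.
\end{lemma}

\begin{proof}
The quotient is spanned by $1,a,b,ab$. By \eqref{onS}, $\Psi(1)=\gamma$ and $\Psi(a)=a+y$. We may therefore work modulo $1$ and $a$, and then the term $B$ disappears. For $\Gamma=\Sigma(\bb)$ we have $A=xa+\ep$ and $\Gamma b^2\equiv(a+\ba)b$, so $\Psi(\Gamma)\equiv(1+\ep)\ba b$. For $\Gamma=\ba\Sigma(\bb)$ we have $A=x+\ep\ba$ and $\Gamma b^2\equiv b$, so $\Psi(\Gamma)\equiv\ep\ba^2b$. The elements $\ba b$ and $\ba^2b$ have the same span as $b$ and $ab$.
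\end{proof}

\begin{lemma}\label{level1}
Put $h=(1+\ep^2-Q^2\ep)\gamma+Q^2\ep(1+\ep)$. If $h\neq0$, the range of $\Psi$ contains the classes of $H\M_1H$. If $h=0$, then $\Psi$ is not injective.
\end{lemma}

\begin{proof}
By Lemma \ref{level0} it suffices to consider $HXH$ for a non-zero $X\in\M_1$ with $\tau(X)=0$. Such an $X$ commutes with $b$. Put
\[
X_0=X,\quad X_1=aX,\quad X_2=X\ba,\quad X_3=aX\ba,\quad X_4=aX\bb\ba,\qquad X_i'=X_ib,\quad\wX_i=X_i'+yX_i .
\]
The ten elements $X_i,X_i'$ span $HXH$ modulo $[b,\M_3]$. Also $X_0^\circ=xX$, $X_1^\circ=X$, $X_2^\circ=\ep X$ and $X_3^\circ=0$. The following ten elements commute with $a$. The values of $A$ and $B$ follow from \eqref{traces} and the braid relation.
\[
\begin{array}{r|l|l|l}
i&\Gamma_i&A&B\\\hline
1&\Sigma(X)&X_1+X_2&(1+\ep)X_0\\
2&\ba\Sigma(X)&X_0-QX_2+X_3&(x-Q\ep)X_0\\
3&baX\ba\bb&X_3&xX_3\\
4&baX\bb\ba\bb&X_2&\ep X_3\\
5&\Sigma(Xb\ba\bb)&xX_2+X_3&(1+\ep)X_2\\
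6&\Sigma(X\ba\bb)&\ep X_2+xX_3&(x-Q\ep)X_2+\ep X_3\\
7&\Sigma(baX)&QX_0+(1+Q^2)X_1+QX_3&(x+Q)X_1+X_3\\
8&\Sigma(baX\bb)&X_0+QX_1+QX_2&(1+\ep)X_1\\
9&\Sigma(X\bb)&\ep X_0+xX_1&-Q\ep X_0+\ep X_1+X_2\\
10&\ba\Sigma(X\bb)&(x-Q\ep)X_0+\ep X_1&\ep(1+Q^2)X_0-Q\ep X_1
\end{array}
\]
By \eqref{Psi}, the classes $\rho_i=\Psi(\Gamma_i)$ are
\begin{align*}
\rho_1&=X_1+X_2+(1+\ep)yX_0,\qquad\rho_2=X_3-QX_2+(\gamma-Q\ep y)X_0,\qquad\rho_3=\gamma X_3,\\
\rho_4&=X_4+QX_4'-QX_2'+\ep yX_3,\qquad\rho_5=X_4'+\ep\wX_2+yX_2,\\
\rho_6&=\ep\wX_3-Q\ep\wX_2+\gamma X_2,\qquad\rho_7=\wX_3+QX_3+Q\wX_1+(\gamma+Q^2)X_1-Q^2X_0',\\
\rho_8&=QX_4+(1+Q^2)X_4'+\wX_1+(Q+\ep y)X_1-QX_0'-Q^2X_2',\\
\rho_9&=\ep\wX_1+\wX_2-Q\ep\wX_0,\qquad\rho_{10}=X_4+QX_4'-QX_2'+\ep(1+Q^2)\wX_0-Q\ep\wX_1 .
\end{align*}
Treat the $X_i,X_i'$ as independent symbols, so that these formulas define a $10\times10$ matrix. Put $Y_1=\ep X_1-X_2$, $Y_2=X_1+yX_0$ and $Y_3=\wX_1-Q\wX_0$. Modulo $X_3$ we find
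\begin{gather*}
\rho_2=\gamma X_0+QY_1-Q\ep Y_2,\qquad\rho_9=\wX_2+\ep Y_3,\qquad\rho_{10}-\rho_4=\ep(\wX_0-QY_3),\\
\begin{aligned}
\rho_1&=-Y_1+(1+\ep)Y_2,\\
\rho_8-Q\rho_4-\rho_5+\ep\rho_9&=yY_1+QY_2+(1+\ep^2)Y_3,\\
\ep\rho_7-\rho_6-Q\ep\rho_9&=\gamma Y_1+Q^2\ep Y_2+Q\ep(1-\ep)Y_3 .
\end{aligned}
\end{gather*}
Since $(1-\ep)y=Q(\gamma-1)$, the last three rows have determinant $\pm(1+\ep)h$. The rows $\rho_3,\rho_4,\rho_5,\rho_7$ eliminate $X_3,X_4,X_4',X_3'$. Hence the whole matrix has determinant $\pm\ep(1+\ep)\gamma^2h$, which proves the first assertion. This determinant is not identically zero as a polynomial in $y$.

Now let $h=0$. Choose a non-trivial formal combination $\Gamma=\sum c_i\Gamma_i$ with $\sum c_i\rho_i=0$. We must show that $\Gamma\neq0$ in $\M_3$. Let $Z$ be the corresponding formal combination of the column $B$, and pick $y'$ at which the matrix is invertible. The matrix at $y'$ sends $\Gamma$ to $(y'-y)Z$, so $Z$ is formally non-zero.

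Let $\pi_\pm$ be the spectral idempotents of $a$ for the eigenvalues $\pm p^{\pm1}$. The symbols $X_0,\dots,X_3$ have the same span as the four corners $\pi_\pm X\pi_\pm$ and $\pi_\pm X\pi_\mp$. Up to non-zero factors, $(\cdot)^\circ$ sends the mixed corners to $xX$, sends $\pi_+X\pi_+$ to $(p^2-p^{-2N-2})X$, and sends $\pi_-X\pi_-$ to $(p^{-2}-p^{2-2N})X$. For $N\geq3$ the corners are therefore non-zero, hence independent. Then $B(\Gamma)\neq0$, and so $\Gamma\neq0$.

For $N=2$, the equation $\Gamma=0$ would force $Z$ to be a formal multiple of $\pi_-X\pi_-$. Then $Z$ is a combination of $\Gamma_1$ and $\Gamma_2$ with $Z^\circ=0$, and by \eqref{onS} the matrix at $y'$ sends $Z$ to $Z$. So $\Gamma=(y'-y)Z$ formally. Applying $B$ gives $Z=(y'-y)Z^\circ=0$, a contradiction.
\end{proof}

\begin{lemma}\label{level2}
Put $h'=(1+\ep)\gamma+Q^2\ep$. If $h'\neq0$ or $N=2$, the range of $\Psi$ contains the classes of $H\M_2H$ modulo $H\M_1H$. If $h'=0$ and $N\geq3$, then $\Psi$ is not injective.
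\end{lemma}

\begin{proof}
The space $\M_2$ is spanned by elements $Z$ with $aZ=lZ$ and $Za=rZ$, where $l,r\in\{p,-p^{-1}\}$. Put
\[
Z_1=Zb,\qquad Z_2=abZ,\qquad Z_3=Z\bb\ba,\qquad Z_4=abZ\bb\ba .
\]
We have $bZ_2=lZ_2$, $Z_3b=rZ_3$, $bZ_4=lZ_4$ and $Z_4b=rZ_4$. Hence $Z,Z_1,\dots,Z_4$ span $HZH$ modulo $[b,\M_3]$, and $Z_4\equiv0$ if $l\neq r$. The next table holds modulo $H\M_1H$, and it holds exactly if $Z^\circ=0$.
\[
\begin{array}{l|l|l|l}
\Gamma&A&B&\Psi(\Gamma)\\\hline
\Gamma_1=\Sigma(bZ)&Q(l+r^{-1})Z&rZ&l^2Z_2+(r^{-1}-Q^2l)Z_1+(Qr^{-1}+yr)Z\\
\Gamma_2=\Sigma(Z\bb)&(xl+\ep)Z&\ep l^{-1}Z&r^2Z_3+\ep l^{-1}(Z_1+yZ)\\
\Gamma_3=\Sigma(bZ\bb)&lZ&(1+\ep)Z&lZ_2+r^3Z_3-QlZ_1+(1+\ep)yZ\\
\Gamma_4=\ba\Gamma_3&Z&(x-Q\ep)Z&r^2Z_4-Qr^3Z_3+(\gamma-Q\ep y)Z
\end{array}
\]
It gives
\begin{equation}\label{elim}
\Psi(\Gamma_3-l^{-1}\Gamma_1-r\Gamma_2)=-(1+\ep)\frac rlZ_1+\Bigl((1+\ep)\bigl(1-\frac rl\bigr)y-\frac Q{lr}\Bigr)Z .
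\end{equation}
If $l=r$, then $Z$ lies in the range by \eqref{onS}. By \eqref{elim} and the table, so do $Z_1,Z_2,Z_3,Z_4$.

If $l\neq r$, then $lr=-1$ and
\[
\Psi(\Gamma_4+Qr\Gamma_2)=-Q\ep r^2Z_1+\bigl(\gamma-Q\ep(1+r^2)y\bigr)Z .
\]
Multiply this by $1+\ep$ and add $Q\ep$ times \eqref{elim}. The result is $h'Z$. So the formal $4\times4$ matrix has determinant equal to $h'$ times a non-zero constant, and for $h'\neq0$ all the classes lie in the range. For $N=2$ no condition is needed. Indeed, each $\pi_\pm\M_2\pi_\mp$ is then a simple comodule, so it equals its non-zero subcomodule $\pi_\pm\M_1\pi_\mp\subseteq H\M_1H$.

Finally let $h'=0$ and $N\geq3$. Since $\dim\pi_+\M_2\pi_-=N^2(N^2-1)/4>\dim\M_1$, this space contains some $Z\neq0$ with $Z^\circ=0$. Take a non-trivial combination $\Gamma$ of $\Gamma_1,\dots,\Gamma_4$ in the kernel of the formal matrix. Then $B(\Gamma)=cZ$ with $c\neq0$, since otherwise the matrix would be singular for every $y$. Hence $\Gamma\neq0$ and $\Psi(\Gamma)=0$.
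\end{proof}

\subsection{Proof of Theorem \ref{typeA}}
By Lemma \ref{level0}, $\Phi_g$ is surjective on comodule maps, and hence bijective on them. Theorem \ref{general}(iii) gives the first assertion.

Condition \eqref{condA} says that $h\neq0$, and that $h'\neq0$ if $N\geq3$. It is necessary by Lemmas \ref{level1} and \ref{level2}. If it holds, the same lemmas show that the range of $\Psi$ contains the classes of $H\M_2H$. Modulo this space, $\Psi(\Gamma)=\Gamma b^2$. By Proposition \ref{proj}, every class in $\M_3/[b,\M_3]$ has the form $\Gamma b^2$ with $a\Gamma=\Gamma a$. So $\Psi$ is surjective, and hence bijective.\qed

\section{Levi-Civita connections on $O_q(N)$ and $Sp_q(N)$}\label{secB}

Now $V=W\ot W=\IC\theta\oplus V_p\oplus V_{-1/p}$, where $V_\la$ is the $\la$-eigenspace of $R$. The summands are simple and pairwise non-isomorphic. Let $g_0,g_p,g_{-1/p}$ be the eigenvalues of $D$ on them, and write $g_\pm=g_{\pm p^{\pm1}}$. Throughout, $\la\in\{p,-p^{-1}\}$ and $\mu=-\la^{-1}$, so that $Q=\la-\la^{-1}$. Define
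\begin{align*}
m_{\la\la}&=(\la t-1)\Bigl(\frac{(t+\la^3)(\la^3t+1)^2}{\la^3(\la^5t-1)(t+\la)}\,g_\la+(t-\la)g_\mu\Bigr),\\
m_{\la\mu}&=-\la^{-2}(\la t-1)(t-\la)g_\la-(t+\la)(\la t+1)g_\mu,\\
h_\la&=\frac{(\la^2-\la^{-2})(\la t-1)(\la^3t+1)}{\la t}\Bigl(\Bigl(\la^{-2}+\frac{(\la^2+1)t}{(t-\la)(\la^5t-1)}\Bigr)g_\la+g_\mu\Bigr).
\end{align*}
The numbers $t\pm\la$, $t+\la^3$, $\la t\pm1$ and $\la^5t-1$ are non-zero, with one exception: $p^5t-1=0$ for $Sp_q(4)$.

\begin{thm}\label{system}
The bicovariant Levi-Civita connections for $g$ are in bijection with the solutions $(\xi_p,\xi_{-1/p})\in\IC^2$ of
\begin{equation}\label{sys}
m_{\la\la}\xi_\la+m_{\la\mu}\xi_\mu=h_\la\qquad(\la=p,\,-p^{-1}).
\end{equation}
For $Sp_q(4)$, the equation with $\la=p$ is to be multiplied by $p^5t-1$ before $t$ is substituted. If \eqref{sys} has no solution, then there is no Levi-Civita connection.
\end{thm}

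\subsection{The symmetric tensors}
We first determine $\Hom^\A(V_\la,S)$. Define comodule maps $V_\la\to V\ot V=W^{\ot4}$ as follows. Let $v(X)=\theta\ot X$ and $v'(X)=X\ot\theta$, and let $u$ insert a cup in positions $2,3$. For $k,j\in\{\la,\mu\}$, let $u_{kj}$ be the component of $u$ in $V_k\ot V_j$. The maps $v,v',u_{kj}$ span $\Hom^\A(V_\la,V\ot V)$, and
\begin{equation}\label{expand}
s_1^is_3^lu=\sum_{k,j}k^ij^lu_{kj}+\delta^{-1}\bigl(t^{-i}\la^lv+\la^it^{-l}v'\bigr).
\end{equation}
Isotopy gives
\begin{equation}\label{moves}
\begin{gathered}
s_2u=t^{-1}u,\qquad s_2s_1u=v,\qquad s_2s_3u=v',\qquad s_2v=s_1^{-1}u,\qquad s_2v'=s_3^{-1}u,\\
s_2s_1^{\pm1}s_3^{\mp1}u=\la s_1^{\pm1}s_3^{\mp1}u .
\end{gathered}
\end{equation}
Let $c:V\ot V\to V$ be the cap in positions $2,3$. On $V_\la$ we have $cu=\delta$, $cv=cv'=1$, $cs_1u=cs_3u=t$ and $cs_1s_3^{-1}u=0$. By \eqref{expand}, these give four linear equations for the scalars $\vt_{kj}=cu_{kj}$. With $C^{-1}=(\la+\la^{-1})^2Qt$, the solution is
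\begin{gather*}
\vt_{\la\la}=C\,\frac{(t-\la)(\la^5t-1)(\la t+1)}{\la^3(\la t-1)},\qquad
\vt_{\mu\mu}=C\,\frac{(t+\la^3)(t-\la)}{\la^2},\\
\vt_{\la\mu}=\vt_{\mu\la}=C\,\frac{(\la t-1)(t+\la^3)(\la t+1)}{\la^2(t+\la)} .
\end{gather*}
So $v,v',u_{kj}$ form a basis, except for $Sp_q(4)$ and $\la=p$. In that case $u_{pp}=0$, because the five-dimensional comodule $V_p$ does not occur in its tensor square. The other five maps then form a basis.

We record a symmetric family $f_{kj}$ as the triple $(f_{\la\la},f_{\la\mu},f_{\mu\mu})$.

\begin{lemma}\label{Slemma}
$\Hom^\A(V_\la,S)$ consists of the maps $\sum f_{kj}u_{kj}+\alpha(v+v')$ with $f$ symmetric and
\begin{equation}\label{Scond}
(f_{\la\mu},f_{\mu\mu})\in\IC\bigl(\la-t,\ \la(\la t+1)\bigr),\qquad\sum_{k,j}k\,\vt_{kj}f_{kj}+(t^{-1}+\la)\alpha=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sigma}, $S=s_2\Ker(s_1-s_3)$, and the maps into $\Ker(s_1-s_3)$ are spanned by $u_{\la\la}$ and $u_{\mu\mu}$. Put $\eta=Q/(\la t-1)=(t^{-1}+\la^{-1})/\delta$ and $\zeta=\la^2t+\la^{-1}$. By \eqref{expand},
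\begin{align*}
y_1&=(s_1+s_3-Q)u-\eta(v+v')=(\la+\la^{-1})(u_{\la\la}-u_{\mu\mu}),\\
y_2&=(s_1s_3^{-1}+s_1^{-1}s_3+\la^2+\la^{-2})u-\eta\zeta(v+v')=(\la+\la^{-1})^2(u_{\la\la}+u_{\mu\mu}).
\end{align*}
By \eqref{moves},
\begin{align*}
s_2y_1&=v+v'-Qt^{-1}u-\eta(s_1^{-1}+s_3^{-1})u,\\
s_2(y_2-\zeta y_1)&=\la(s_1s_3^{-1}+s_1^{-1}s_3)u+t^{-1}(\la^2+\la^{-2}+Q\zeta)u-\zeta(v+v').
\end{align*}
In both maps the coefficients of $v$ and $v'$ agree. Their triples $f$ are
\[
-\eta\,(\la+2\la^{-1}-t^{-1},\ \la^{-1}-t^{-1},\ -\la-t^{-1})\quad\text{and}\quad(\la^2+1)(\la+t^{-1},\ t^{-1}-\la^{-1},\ \la+t^{-1}).
\]
These span the same space as $(1,0,0)$ and $(0,\la-t,\la(\la t+1))$. Finally, $e_1$ kills $u_{\la\la}$ and $u_{\mu\mu}$, and $e_1s_2^{-1}=e_1e_2s_1$. Hence $cs_1$ kills $\Hom^\A(V_\la,S)$. This is the second condition in \eqref{Scond}, and it determines $\alpha$.
\end{proof}

Apart from the exceptional case, $\Hom^\A(V_\la,S)$ therefore has the basis
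\[
w_\la=v+v'-\frac{\la t+1}{\la t\,\vt_{\la\la}}u_{\la\la},\qquad L_\la=\sum f^\la_{kj}u_{kj},
\]
where
\begin{equation}\label{f}
f^\la=\Bigl(\frac{(\la t-1)(t+\la^3)(\la^3t+1)}{\la(\la^5t-1)(t+\la)},\ \la-t,\ \la(\la t+1)\Bigr).
\end{equation}
Multiplying entry by entry, we get $\vt_{kj}f^\la_{kj}=\kappa\,\omega^\la_{kj}$ with
\begin{equation}\label{omega}
\omega^\la=\bigl(\la t+\la^{-2},\ 1-\la t,\ \la(t+\la)\bigr),\qquad\kappa=C\,\frac{(t-\la)(t+\la^3)(\la t+1)}{\la^2(t+\la)}\neq0 .
\end{equation}

\subsection{Proof of Theorem \ref{system}}
We leave $Sp_q(4)$ to the end. Put $\Lambda=\sigma\nabla$. A bicovariant $\nabla$ is torsionless if and only if $\Lambda\in\sigma\nabla_0+\Hom^\A(V,S)$, with $\nabla_0$ as in \eqref{nabla0}. In particular $\Lambda(\theta)=z_0c_0+z_pc_p+z_{-1/p}c_{-1/p}$ with arbitrary scalars $z_j$. Here $c_0=\theta\ot\theta$, and $c_\la$ spans the invariants of $V_\la\ot V_\la$.

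On $V_\la$, \eqref{moves} gives $\sigma v'=v$, so $\sigma\nabla_0=-(v+\sigma v)$. Using $s_1^2=1+Qs_1-Qt^{-1}e_1$ and $s_3^{-1}u=s_3u-Qu+Qv'$, we also get
\[
\sigma v=s_2s_1^2s_3^{-1}u=v'+Q\bigl(-t^{-1}+s_3^{-1}+\la s_1s_3^{-1}-\la^{-1}t^{-1}s_1^{-1}\bigr)u .
\]
By \eqref{expand} it follows that
\begin{equation}\label{rhs}
v+\sigma v\equiv v+\frac{\la^2-\la^{-2}}{\la t}\bigl((\la t-1)u_{\la\la}-(\la^3t+1)u_{\la\mu}\bigr)\pmod{\IC v'} .
\end{equation}

The connection is compatible with $g$ if and only if $(1\ot g)(\Lambda\ot1)$ vanishes on the three vectors $c_j$ and on the ranges of the maps $w_\la$ and $L_\la$. We take these in turn.

The image of $c_j$ is invariant, so it vanishes if and only if $\tau$ kills it. Since $g(c_j)\neq0$, the three conditions say that $(\tau\ot1)\Lambda=0$. In other words $z_0=0$, and the coefficient of $v$ in $\Lambda|_{V_\la}$ is zero. Thus
\begin{equation}\label{Lambda}
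\Lambda|_{V_\la}=-(v+\sigma v)+w_\la+\xi_\la L_\la,\qquad\xi_\la\in\IC .
\end{equation}

The condition for $w_\la$ is one scalar equation. It contains $z_\la$ with a non-zero coefficient, coming from the summand $v$ of $w_\la$, and $z_\la$ occurs in no other equation. So it determines $z_\la$ and imposes nothing else.

It remains to treat $L_\la$. Let $\Lambda^i_{kj}$ be the coefficient of $u_{kj}$ in $\Lambda|_{V_i}$. The summands of $V$ are mutually orthogonal, so the $v'$-component of $\Lambda$ does not contribute. By planar isotopy, inserting a middle cup in the first factor of $V\ot V$ and then applying $1\ot\langle\,,\rangle$ gives $c$. Hence on $V_\la$
\[
(1\ot g)(\Lambda\ot1)L_\la=\sum_{i,j}g_j\,\Lambda^i_{\la j}\,f^\la_{ij}\,\vt_{ij}=\kappa\sum_{i,j}g_j\,\omega^\la_{ij}\,\Lambda^i_{\la j}.
\]
Substitute \eqref{rhs} and \eqref{Lambda}. For $i=\mu$, only the term $\xi_\mu L_\mu$ has a component with first leg in $V_\la$. The equation becomes
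\begin{multline*}
\bigl(g_\la\omega^\la_{\la\la}f^\la_{\la\la}+g_\mu\omega^\la_{\la\mu}f^\la_{\la\mu}\bigr)\xi_\la+\bigl(g_\la\omega^\la_{\mu\la}f^\mu_{\la\la}+g_\mu\omega^\la_{\mu\mu}f^\mu_{\la\mu}\bigr)\xi_\mu\\
=g_\la\omega^\la_{\la\la}\Bigl(\frac{(\la^2-\la^{-2})(\la t-1)}{\la t}+\frac{\la t+1}{\la t\,\vt_{\la\la}}\Bigr)-g_\mu\omega^\la_{\la\mu}\frac{(\la^2-\la^{-2})(\la^3t+1)}{\la t}.
\end{multline*}
Here $f^\mu_{\la\la}=(t-\la)/\la^2$ and $f^\mu_{\la\mu}=-(\la t+1)/\la$. By \eqref{f} and \eqref{omega}, this is \eqref{sys}.

For $Sp_q(4)$ and $\la=p$, the space $\Hom^\A(V_p,S)$ is spanned by the single map of Lemma \ref{Slemma} with $(f_{\la\mu},f_{\mu\mu})=(\la-t,\la(\la t+1))$. Its coefficient $\alpha$ is non-zero by \eqref{Scond}, so its compatibility condition only determines $z_p$. Let $\xi_p$ be its coefficient in $(\Lambda-\sigma\nabla_0)|_{V_p}$. The condition $(\tau\ot1)\Lambda=0$ reads $\xi_p\alpha=1$, that is,
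\begin{equation}\label{sp4}
\xi_p=\frac{p^2(p^2-p^{-2})(p^2+1)(t+p)}{(t-p)(t+p^3)(p^3t+1)} .
\end{equation}
This is the equation \eqref{sys} for $\la=p$, read as in the statement. The other equation does not involve the coefficient of $u_{pp}$ in $\Lambda|_{V_p}$, so it is unchanged.

The last assertion follows from Theorem \ref{general}(iii).\qed

\subsection{Metrics without a Levi-Civita connection}

\begin{thm}\label{failure}
Fix $N$. For all but finitely many $q$ the following hold.
\begin{itemize}
\item[(i)] There are exactly two values of $g_-/g_+\in\IC^\times$, or one for $Sp_q(4)$, for which no Levi-Civita connection exists. For all other values there is a unique bicovariant one.
\item[(ii)] $\A$ is cosemisimple, $\sigma$ is diagonalisable and \eqref{P23} holds.
\item[(iii)] For $(g_0,g_+,g_-)$ outside a proper algebraic subset, there is exactly one Levi-Civita connection.
\end{itemize}
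\end{thm}

\begin{proof}
(i) Let $n\neq-4$. With $t=p^{n-1}$, the coefficients of \eqref{sys} are rational functions of $p$ which are regular at $p=1$. At that point, with $\xi_\pm=\xi_{\pm p^{\pm1}}$, the system is
\[
\frac{4n}{n+4}g_+\xi_+-4g_-\xi_-=\frac{16n}{(n-2)(n+4)}g_+,\qquad4g_-\xi_+-4g_+\xi_-=0 .
\]
The determinant of \eqref{sys} is a binary quadratic form in $g_+,g_-$. So is the minor formed from the first column and the right-hand side. At $p=1$ these two forms are non-zero multiples of
\[
ng_+^2-(n+4)g_-^2\qquad\text{and}\qquad g_+g_- .
\]
Consider the two outer coefficients of the determinant, its discriminant, and its resultant with the minor. They are non-zero at $p=1$, and hence for all but finitely many $p$. For such $p$ the determinant vanishes for exactly two ratios in $\IC^\times$. The minor does not vanish at either of them, so the system is inconsistent there. For all other ratios it has a unique solution. Now apply Theorem \ref{system}.

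For $n=-4$, $\xi_p$ is given by \eqref{sp4}. With $\la=-p^{-1}$ the remaining equation is $m_{\la\la}\xi_\la=h_\la-m_{\la p}\xi_p$. Both coefficients of the linear form $m_{\la\la}$ are non-zero, so it vanishes for exactly one ratio in $\IC^\times$. At $p=1$ the linear forms $m_{\la\la}$ and $h_\la-m_{\la p}\xi_p$ become $-4g_+$ and $\frac83g_-$. Hence they are linearly independent for all but finitely many $p$, and the equation is then inconsistent at that ratio.

(ii) See Section \ref{standard} and Proposition \ref{proj}.

(iii) The determinant of $\Phi_g$ is a polynomial in $g$. It is non-zero at $D=R$, by Lemma \ref{form} and (ii). Apply Theorem \ref{general}(i).
\end{proof}

For $O_q(N)$ with $q$ real and close to $1$, the two exceptional ratios are real and close to $\pm\sqrt{N/(N+4)}$.

\section{The higher calculi on $SL_q(2)$}\label{higher}

The construction \eqref{sigma} applies to any simple comodule $W$ of $SL_q(2)$. For transcendental $q$ it gives all irreducible finite dimensional bicovariant calculi, up to a sign twist which does not affect $\sigma$ (\cite[Theorem 4.1]{HS2}). The comodule $W$ is self-dual, and $R$ has distinct eigenvalues on the simple summands of $W\ot W$, which are pairwise non-isomorphic. So the matrix picture and Lemma \ref{form} remain valid.

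\begin{prop}
Fix $\dim W$. For all but finitely many $q$, the metric with $D=R$, and every bi-invariant metric outside a proper algebraic subset, has a unique bicovariant Levi-Civita connection.
\end{prop}

\begin{proof}
Since $\Phi_g$ is linear in $g$, it suffices to treat $D=R$. By Lemma \ref{form} and Theorem \ref{general}(iii), we must show that $P_{23}$ is bijective on invariants. Write $\End^\A(W^{\ot3})=\bigoplus_M\End(M)$, where $M$ runs over the spaces of highest weight vectors of a given weight. By the Clebsch--Gordan rule, the commutants of $R_1$ and $R_2$ in $\End(M)$ are spanned by rank one idempotents $\pi_i$ and $\pi_j'$. These are induced by the isotypic projections of the first two and of the last two factors. The matrix of $P_{23}$ is $(\operatorname{trace}_M(\pi_i\pi'_j))_{ij}$, and its entries are rational functions of $q$.

By \cite{Ka}, a tensor product of crystal bases is a crystal basis, and a crystal basis is the direct sum of its isotypic parts. So $\pi_i$ and $\pi_j'$ are regular at $q=0$. There both families become the diagonal rank one idempotents for the basis of highest weight crystal elements. The matrix at $q=0$ is therefore a permutation matrix, and its determinant is a non-zero rational function of $q$.
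\end{proof}

We close with what remains open. For $O_q(N)$ and $Sp_q(N)$ we have settled existence and bicovariant uniqueness for every bi-invariant metric, but we have proved uniqueness among all left-covariant connections only for generic metrics and generic $q$. For an arbitrary irreducible calculus on a quantum group of higher rank, we do not know whether a generic bi-invariant metric has a Levi-Civita connection. Theorem \ref{failure} shows that the word ``generic'' cannot be dropped from that question.

\begin{thebibliography}{99}
\bibitem{AW} P. Aschieri and T. Weber, \emph{Metric compatibility and Levi-Civita connections on quantum groups}, arXiv:2209.05453.
\bibitem{BeM} E. J. Beggs and S. Majid, \emph{Quantum Riemannian Geometry}, Springer, 2020.
\bibitem{BM} J. Bhowmick and S. Mukhopadhyay, \emph{Covariant connections on bicovariant differential calculus}, arXiv:1912.04689.
\bibitem{HS1} I. Heckenberger and K. Schm\"udgen, \emph{Levi-Civita connections on the quantum groups $SL_q(N)$, $O_q(N)$ and $Sp_q(N)$}, arXiv:q-alg/9512001.
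\bibitem{HS2} I. Heckenberger and K. Schm\"udgen, \emph{Classification of bicovariant differential calculi on the quantum groups $SL_q(n+1)$ and $Sp_q(2n)$}, arXiv:q-alg/9707032.
\bibitem{Ju} B. Jur\v co, \emph{Differential calculus on quantized simple Lie groups}, Lett. Math. Phys. 22 (1991), 177--186.
\bibitem{Ka} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991), 465--516.
\bibitem{KS} A. Klimyk and K. Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.
\bibitem{MR} B. Mesland and A. Rennie, \emph{Existence and uniqueness of the Levi-Civita connection on noncommutative differential forms}, Adv. Math. 468 (2025), 110207.
\bibitem{Mo} H. R. Morton, \emph{A basis for the Birman--Wenzl algebra}, arXiv:1012.3116.
\bibitem{Mu} S. Mukhopadhyay, \emph{Levi-Civita connection for $SU_q(2)$}, arXiv:2003.14196.
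\bibitem{RT} N. Reshetikhin and V. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990), 1--26.
\bibitem{Wo} S. L. Woronowicz, \emph{Differential calculus on compact matrix pseudogroups (quantum groups)}, Comm. Math. Phys. 122 (1989), 125--170.
\end{thebibliography}

\end{document}
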